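\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title[On the Concentration of Random Hives]{On the Concentration of Random Hives with Arbitrary Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random hive attached to the sum of two independent, unitarily invariant $n\times n$ Hermitian matrices with prescribed spectra. When both spectra have diameter at most $L$, the natural scale of the hive is $nL$. We prove that every entry has variance $O(L^2n^{3/2}\log n)$, with no further assumption on the spectra. This answers the question of Narayanan, Sheffield, and Tao of whether real hives with general boundary conditions concentrate. For GUE boundary conditions we improve their bound $o(n^4)$ to $O(n^{3+\varepsilon})$. The proof carries the jumping process of \cite{GK,LB} from zero temperature to $\beta=2$ and estimates it through resistances.
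\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Horn's problem asks which spectra $\nu$ can occur for a sum of two Hermitian matrices with spectra $\lambda$ and $\mu$. Knutson and Tao \cite{KT99,KT01} described the answer in terms of discretely concave functions on a triangle. Let $\lambda,\mu\in\R^n$ be strictly decreasing and put $T_n=\{(i,j)\in\mathbb Z^2:0\le j\le i\le n\}$. A \textit{hive with boundary $(\lambda,\mu)$} is a function $h:T_n\to\R$ with
\[
h(i,0)=\lambda_1+\cdots+\lambda_i,\qquad h(n,j)=h(n,0)+\mu_1+\cdots+\mu_j,
\]
which satisfies, for $1\le j\le i\le n-1$, the rhombus inequalities
\begin{align}
h(i+1,j)+h(i,j-1)&\ge h(i,j)+h(i+1,j-1),\label{eq:H1}\\
h(i,j)+h(i+1,j)&\ge h(i,j-1)+h(i+1,j+1),\label{eq:H2}\\
h(i,j)+h(i,j-1)&\ge h(i+1,j)+h(i-1,j-1).\label{eq:H3}
\end{align}
The third side of the triangle defines a vector $\nu=\nu(h)$ by $\nu_i=h(i,i)-h(i-1,i-1)$. Adding \eqref{eq:H2} and \eqref{eq:H3} at $j=i$ shows that $\nu$ is weakly decreasing. The vectors $\nu(h)$ are exactly the solutions of Horn's problem, and integer hives are counted by Littlewood--Richardson coefficients.

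Hives also describe the probabilistic form of the problem. The \textit{random hive with boundary $(\lambda,\mu)$} is the random point of the polytope of hives whose density, in the free coordinates $\{h(i,j):1\le j\le i\le n-1\}$, is proportional to
\begin{equation}\label{eq:density}
\prod_{1\le a<b\le n}\bigl(\nu_a(h)-\nu_b(h)\bigr).
\end{equation}
Under this law $\nu(h)$ is distributed as the spectrum of $\diag(\lambda)+U\diag(\mu)U^*$ with $U$ Haar unitary \cite{KT01,CZ}. Given $\nu$, the hive is uniform among those with the three prescribed sides. Equivalently, one chooses uniformly an \textit{augmented hive}, meaning a hive together with a Gelfand--Tsetlin pattern with top row $\nu(h)$, and forgets the pattern.

The three sides of the hive consist of partial sums of eigenvalues, so their concentration is classical. The interior is harder to reach. Narayanan, Sheffield, and Tao \cite{NST} proved that it concentrates when $\lambda$ and $\mu$ are spectra of independent GUE matrices, and they asked what happens for general boundary conditions. That question is the subject of this paper.

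\subsection{The Main Results}
Suppose that $\lambda$ and $\mu$ have diameter at most $L$. After subtracting a linear function, a hive takes values in $[0,2nL]$. The trivial bound on the variance of an entry is therefore $O(n^2L^2)$. Our main result improves on it by a power of $n$ for every boundary.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$, let $\lambda,\mu\in\R^n$ be strictly decreasing with $\lambda_1-\lambda_n\le L$ and $\mu_1-\mu_n\le L$, and let $h$ be the random hive with boundary $(\lambda,\mu)$. Then
\begin{equation}\label{eq:main}
\var h(v)\le CL^2n^{3/2}\log n\qquad\text{for all }v\in T_n.
\end{equation}
Moreover, for every $t>1$,
\begin{equation}\label{eq:tail}
\mathbb P\Bigl(\max_{v\in T_n}|h(v)-\E h(v)|>t\,CLn^{3/4}\sqrt{\log n}\Bigr)\le n^2e^{1-t}.
\end{equation}
\end{theorem}

Thus $h/(nL)$ is uniformly within $O(n^{-1/4}\log^{3/2}n)$ of its mean with high probability. In particular, every subsequential scaling limit of a random hive is deterministic. The spectra may have tight clusters, outliers, or structure on many scales, and they need not converge. Applying Markov's inequality to \eqref{eq:tail} gives the same conclusion for the uniform hive with three prescribed sides, for all $\nu$ outside a set of probability $n^{-D}$, where $D$ is any fixed constant.

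In the setting of \cite{NST} we obtain a better exponent. Say that $M$ is a \textit{GUE matrix of scale $\sigma$} if its density on $n\times n$ Hermitian matrices is proportional to $\exp(-\tr M^2/(2\sigma^2n))$. Its spectrum then has diameter of order $\sigma n$. For fixed scales, the bound of \cite{NST} is $\var h(v)=o(n^4)$.

\begin{theorem}\label{thm:gue}
Let $\lambda,\mu$ be the spectra of independent GUE matrices of scales $\sigma_1,\sigma_2$. Given $(\lambda,\mu)$, let $h$ be the random hive with this boundary. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
\var h(v)\le C_\varepsilon(\sigma_1^2+\sigma_2^2)\,n^{3+\varepsilon}\qquad\text{for all }v\in T_n.
\]
\end{theorem}

Theorem \ref{thm:main} comes from an inequality for corners of random matrices. Write $x^k=(x^k_1\ge\cdots\ge x^k_k)$ for the eigenvalues of the top left $k\times k$ corner of a Hermitian matrix $M$. The \textit{increments} $d=d(x)$ of the array $x=(x^1,\ldots,x^n)$ are
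\begin{equation}\label{eq:increments}
d^k_a=x^k_a-x^{k-1}_a\quad(1\le a<k\le n),\qquad d^k_k=x^k_k\quad(1\le k\le n).
\end{equation}

\begin{theorem}\label{thm:corners}
Let $n\ge2$ and $M=U\diag(\lambda)U^*$, where $U$ is Haar unitary and $\lambda$ is strictly decreasing with $\lambda_1-\lambda_n\le L$. If $F$ satisfies $|F(d)-F(d')|\le\sum_{k,a}|d^k_a-d'^k_a|$, then
\[
\var F(d(x))\le CL^2n^{3/2}\log n
\]
with an absolute constant $C$.
\end{theorem}

The question in \cite{NST} has further parts which we do not settle. We do not prove that the rescaled mean converges for general boundary data, and we do not treat integer hives. We also do not claim that the exponents above are optimal.

\subsection{Related Literature}
The closest work is \cite{NST}. There the octahedron recurrence \cite{KTW} and Speyer's formula \cite{Spe} are used to write a hive entry as a maximum of linear functions of two independent corners processes. The variance is then bounded by combining a Poincar\'e inequality for log-concave measures with decay of correlations between GUE eigenvalue gaps. Narayanan \cite{Nar} later proved that the GUE hive converges to a single limit, using fixed index estimates of Tao \cite{Tao}. For smooth, strongly concave boundary data, Narayanan and Sheffield \cite{NS} proved a large deviation principle. To deduce concentration from it one would need to know that its rate function has a unique minimizer. We are not aware of an earlier concentration theorem for general deterministic boundary data, or of an earlier power saving in the GUE case.

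Our main tool comes from the study of corners processes at zero temperature. As $\beta\to\infty$, the $\beta$-corners process freezes on the roots of the successive derivatives of a polynomial \cite{GM}. Gorin and Kleptsyn \cite{GK} introduced the \textit{jumping process}, a random walk that moves from a root on one level to a root on the next with probability proportional to their inverse squared distance. They showed that the Gaussian fluctuations form an additive polymer along this walk. Lerner-Brecher \cite{LB} extended the construction to repeated roots and used it to compute the hard edge limit in the Laguerre case. In both papers, correlations between distant levels are reduced to products of the transition matrices of the walk. This reduction is the idea we borrow.

\subsection{Our Methods}
We follow \cite{NST} in passing from a hive to two corners processes. In Section \ref{sec:hives} we do this with Greene's theorem, which shows directly that each hive entry is Lipschitz in the increments. It remains to bound the variance of a Lipschitz function of the increments.

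For this we apply the Poincar\'e inequality on the unitary group. The gradient of such a function is a signed sum of order $n^2$ rank one spectral projections of the corners. The triangle inequality, applied level by level, bounds its squared norm by $O(n^3)$, which only recovers the trivial estimate. In Section \ref{sec:jumping} we find the missing cancellation. Conditionally on all the eigenvalues, the mean overlap of two of these projections is a transition probability of a jumping process with random weights. The squared norm of the gradient is then the energy of an additive polymer.

In \cite{GK,LB} the walk is diagonalized by orthogonal polynomials. This is not available in a random environment with arbitrary top row. Instead we use the fact that the charges driving our polymer come in pairs of opposite sign on neighboring eigenvalues. An argument in the spirit of the $H_{-1}$ bound of Kipnis and Varadhan \cite{KV} then controls the energy by the resistances between such neighbors. These resistances can be very large, but their square roots are on average only logarithmic, whatever the top row. Section \ref{sec:concentration} assembles these estimates.

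\section{Hives and Corners Processes}\label{sec:hives}

This section collects the facts we need about corners processes and then expresses the random hive through two of them. Throughout, $C$ denotes an absolute constant that may change from line to line, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

\subsection{The Corners Process}\label{sec:corners}
Let $M$ be a random $n\times n$ Hermitian matrix whose law is invariant under unitary conjugation and whose spectrum is almost surely simple. Let $M_k$ be its top left $k\times k$ corner.

\begin{definition}(Corners Process) The array $x=(x^1,\ldots,x^n)$ of eigenvalues of $M_1,\ldots,M_n$ is the \textit{corners process} of $M$. We call $x^k$ its $k$-th \textit{level} and $x^n$ its \textit{top row}.
\end{definition}

Given $x^n=\lambda$, the corners process is uniformly distributed on the Gelfand--Tsetlin polytope, that is, on the set of arrays with top row $\lambda$ and
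\[
x^k_a\ge x^{k-1}_a\ge x^k_{a+1}\qquad(1\le a<k\le n);
\]
see \cite{Bar,Ner}. In particular, these inequalities are almost surely strict.

Let $v^k_a$ be a unit eigenvector of $M_k$ for the eigenvalue $x^k_a$. We extend it by zeros to a vector in $\C^n$ and let $P^k_a$ be the orthogonal projection onto it. Set $p^k_b=|\langle e_k,v^k_b\rangle|^2$. Since the law of $M_k$ is unitarily invariant, $p^k$ is independent of $x^k$ and has the law of $w/\sum_bw_b$, where $w_1,\ldots,w_k$ are independent standard exponential variables. Cramer's rule gives
\begin{equation}\label{eq:secular}
\sum_{b=1}^k\frac{p^k_b}{z-x^k_b}=\frac{\prod_{a<k}(z-x^{k-1}_a)}{\prod_{b\le k}(z-x^k_b)}.
\end{equation}
So $x^{k-1}$ consists of the zeros of the left-hand side, and $p^k$ is a function of $(x^{k-1},x^k)$. This description of consecutive levels is standard; see, for example, \cite{NV}.

\subsection{Hives from Two Corners Processes}
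The next proposition plays the role that the octahedron recurrence plays in \cite{NST}. Its proof is a scaling limit of the classical insertion proof of the Littlewood--Richardson rule \cite{Tho,Ful}. For an array $x$ and a real number $s$, we write $x-s$ for the array with $s$ subtracted from each entry.

\begin{proposition}\label{prop:representation}
For each $(i,j)\in T_n$ there is a function $H_{ij}(d,d')$ of two arrays of increments, equal to a maximum of linear forms with coefficients in $\{0,1\}$, for which the following holds. If $x,y$ are independent corners processes with strictly decreasing top rows $\lambda,\mu$, then
\begin{equation}\label{eq:representation}
h(i,j)=H_{ij}\bigl(d(x-\lambda_n),d(y-\mu_n)\bigr)+i\lambda_n+j\mu_n
\end{equation}
has the law of the random hive with boundary $(\lambda,\mu)$.
\end{proposition}

\begin{proof}
Adding $si+s'j$ to a hive shifts $\lambda$ by $s$ and $\mu$ by $s'$, and it preserves \eqref{eq:density}. We may therefore assume that $\lambda_n=\mu_n=0$.

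We first treat integer partitions $\lambda,\mu$. Let $S,Q$ be semistandard tableaux of shapes $\lambda,\mu$ with entries in $\{1,\ldots,n\}$, and let $S_r,Q_r$ be their rows, read as weakly increasing words. Tableaux correspond to integer Gelfand--Tsetlin patterns, and under this correspondence $d^k_r$ is the number of letters $k$ in row $r$. For $0\le j\le n$ form the word
\[
u_j=Q_j\cdots Q_1S_n\cdots S_1.
\]
Let $\nu^j$ be its Robinson--Schensted shape, and define
\begin{equation}\label{eq:discrete}
h(i,j)=\nu^j_1+\cdots+\nu^j_i.
\end{equation}

By Greene's theorem \cite{Gre}, $h(i,j)$ is the largest size of a union of $i$ weakly increasing subsequences of $u_j$. The word $u_j$ is a concatenation of constant blocks, possibly empty, with one block for each row and each letter allowed in that row. If a subsequence meets a block, we may give it the whole block without decreasing the size of the union. Hence $h(i,j)$ is the maximum of the total length over all sets of blocks that form $i$ weakly increasing chains. The collection of these sets does not depend on the lengths of the blocks. This defines $H_{ij}$.

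To find the law of \eqref{eq:discrete}, we use the following standard properties of the crystal operators on words \cite[Chapter 5]{Lot}.
\begin{itemize}
\item They preserve the Robinson--Schensted shape, and they preserve the set of row words of tableaux of a given shape.
\item On a concatenation of two words, an operator acts on exactly one of the factors.
\item Each connected component contains exactly one word all of whose suffixes have weakly decreasing content. Call such a word \textit{highest}.
\item The shape of a highest word equals its content $\nu$, and its component has $\dim V_\nu$ elements, where $V_\nu$ is the irreducible representation of $GL_n$ with highest weight $\nu$.
\end{itemize}
The set of all words $u_n$ is thus a union of components, and \eqref{eq:discrete} is constant on each component.

Suppose that $u_n$ is highest. Then row $r$ of $S$ contains only the letter $r$, and $\nu^j$ is the content of $u_j$. It follows that $h(i,0)=\lambda_1+\cdots+\lambda_i$ and that $h(i,j)-h(i,j-1)$ counts the entries at most $i$ in row $j$ of $Q$. In these coordinates, \eqref{eq:H1}, \eqref{eq:H2}, and the boundary condition on $h(n,\cdot)$ say exactly that $Q$ is semistandard of shape $\mu$. The word is highest exactly when $\nu^j_{i+1}\le\nu^{j-1}_i$ for all $i,j$. For $j\le i$ this is \eqref{eq:H3}. For $j>i$ it reads $\nu_{i+1}\le\nu_i$, which follows from \eqref{eq:H2} and \eqref{eq:H3}. So components are in bijection with integer hives, and each integer hive $h$ arises from exactly
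\[
\dim V_{\nu(h)}=\prod_{a<b}\frac{\nu_a(h)-\nu_b(h)+b-a}{b-a}
\]
pairs $(S,Q)$.

Now let $\lambda,\mu$ be real and strictly decreasing. Apply the above to independent uniform tableaux of shapes $\lfloor t\lambda\rfloor,\lfloor t\mu\rfloor$, divide by $t$, and let $t\to\infty$. The two patterns converge in law to $x$ and $y$. The weights $t^{-n(n-1)}\dim V_{\nu(h)}$ on the rescaled integer hives form Riemann sums for a constant multiple of the density \eqref{eq:density}. Their total mass is $t^{-n(n-1)}\dim V_{\lfloor t\lambda\rfloor}\dim V_{\lfloor t\mu\rfloor}$, which has a positive limit. Hence the rescaled hive converges in law to the random hive. As $H_{ij}$ is continuous and homogeneous of degree one, \eqref{eq:representation} follows.
\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:representation} makes sense when $\lambda$ or $\mu$ has repeated entries, and its law is continuous in $(\lambda,\mu)$. If it is taken as the definition of the random hive in that case, then Theorem \ref{thm:main} extends by continuity.
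\end{remark}

\section{Jumping Process and Resistances}\label{sec:jumping}

We keep the setting of Section \ref{sec:corners}. In Section \ref{sec:walk} we identify the mean overlaps of eigenvectors with the kernels of a jumping process. In Section \ref{sec:polymer} we use this to bound the norm of a sum of spectral projections by resistances, and in Section \ref{sec:resistances} we estimate those resistances.

\subsection{The Jumping Process at $\beta=2$}\label{sec:walk}

\begin{definition}(Jumping Process) The \textit{jumping process} in the environment $x$ is the Markov chain that moves from the $a$-th point of level $k-1$ to the $b$-th point of level $k$ with probability
\begin{equation}\label{eq:A}
A^k_{ab}=\frac{p^k_b\,(x^{k-1}_a-x^k_b)^{-2}}{\sum_{b'=1}^kp^k_{b'}\,(x^{k-1}_a-x^k_{b'})^{-2}}.
\end{equation}
For $j\le k$ its \textit{diffusion kernel} is $K^{j,k}(a\to b)=(A^{j+1}\cdots A^k)_{ab}$.
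\end{definition}

If all the weights $p^k_b$ are replaced by $1/k$, then \eqref{eq:secular} describes differentiation of a polynomial, and \eqref{eq:A} becomes the transition matrix of \cite{GK,LB}.

\begin{lemma}\label{lem:one_step}
We have $A^k_{ab}=\tr(P^{k-1}_aP^k_b)$. Consequently $\sum_bA^k_{ab}=1$ and $\sum_aA^k_{ab}\le1$.
\end{lemma}

\begin{proof}
View $v=v^{k-1}_a$ as a vector in $\C^k$. The first $k-1$ coordinates of $(M_k-x^{k-1}_a)v$ vanish. Since the interlacing is strict, $v$ is a multiple of $(M_k-x^{k-1}_a)^{-1}e_k$. Expanding this vector in the basis $(v^k_b)_b$ and normalizing gives \eqref{eq:A}. The row and column sums follow from the identity of Parseval and the inequality of Bessel.
\end{proof}

Overlaps between distant levels are not functions of $x$. However, they can be averaged over the Gelfand--Tsetlin torus action of \cite{GS}, and we include the short argument.

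\begin{proposition}\label{prop:overlap}
For $j\le k$ we have $\E\bigl[\tr(P^j_aP^k_b)\mid x\bigr]=K^{j,k}(a\to b)$.
\end{proposition}

\begin{proof}
The case $k=j$ is trivial, and we proceed by induction on $k$. Put $l=k-1\ge j$. For complex numbers $t_1,\ldots,t_l$ of modulus one, let $V=V_t(M)$ be the unitary matrix that acts as $\sum_ct_cP^l_c$ on $\C^l$ and as the identity on the remaining coordinates.

We claim that the map $M\mapsto VMV^*$ preserves the law of $M$. Let $O$ be a Haar element of $U(l)\subset U(n)$, independent of $M$. Since $V_t(OMO^*)=OV_t(M)O^*$, the map sends $OMO^*$ to $(OV)M(OV)^*$. Given $M$, the matrix $OV$ is again Haar distributed on $U(l)$. Both $OMO^*$ and its image therefore have the law of $M$.

The map fixes $M_l$ and conjugates all larger corners by $V$. So it fixes $x$ and $P^j_a$, and it sends $P^k_b$ to $VP^k_bV^*$. Thus
\[
\E\bigl[\tr(P^j_aP^k_b)\mid x\bigr]=\E\bigl[\tr(V^*P^j_aV\,P^k_b)\mid x\bigr].
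\]
Averaging over independent uniform $t_1,\ldots,t_l$ replaces $V^*P^j_aV$ by $\sum_c\tr(P^j_aP^l_c)P^l_c$. By Lemma \ref{lem:one_step}, $\tr(P^l_cP^k_b)=A^k_{cb}$ is a function of $x$. The right-hand side becomes $\sum_cK^{j,l}(a\to c)A^k_{cb}$, as required.
\end{proof}

\subsection{Additive Polymer}\label{sec:polymer}
Let $F$ be a $C^1$ function of the increments and put $c^k_a=\partial F/\partial d^k_a$. By first order perturbation theory, the gradient of $M\mapsto F(d(x))$ with respect to the Hilbert--Schmidt inner product is
\begin{equation}\label{eq:X}
X=\sum_{k=1}^n\sum_{a=1}^kc^k_a\,(P^k_a-P^{k-1}_a),
\end{equation}
with the convention $P^{k-1}_k=0$. The size of $X$ is governed by the following quantities.

\begin{definition}(Resistance) The \textit{resistance} of the pair $(k,a)$ is $R^k_a=1/A^k_{aa}$ if $a<k$, and $R^k_k=\infty$.
\end{definition}

\begin{proposition}\label{prop:energy}
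Let $c^k_a$ be arbitrary real functions of $x$, and define $X$ by \eqref{eq:X}. Then
\[
\E\bigl[\|X\|^2\mid x\bigr]\le8\sum_{k=1}^n\sum_{a=1}^k(c^k_a)^2\min(R^k_a,n).
\]
\end{proposition}

\begin{proof}
Write $X=X'+X''$, where $X'$ contains the pairs with $R^k_a\le n$ and $X''$ contains the rest. The projections on any one level are orthonormal. The triangle and Cauchy--Schwarz inequalities therefore give\begin{equation}\label{eq:bad}
\|X''\|^2\le\Biggl(2\sum_{k=1}^n\Bigl(\sum_{a:R^k_a>n}(c^k_a)^2\Bigr)^{1/2}\Biggr)^2\le4n\sum_{(k,a):R^k_a>n}(c^k_a)^2.
\end{equation}

To treat $X'$, redefine $c^k_a$ to be zero whenever $R^k_a>n$, and set $c^{n+1}_a=0$. In particular $c^k_k=0$. Then $X'=\sum_{k,a}q^k_aP^k_a$ with charges $q^k_a=c^k_a-c^{k+1}_a$. Transport these charges along the jumping process by setting
\[
\varphi^k_b=\sum_{j\le k}\sum_{a\le j}q^j_a\,K^{j,k}(a\to b),\qquad\psi^k_b=\varphi^k_b-q^k_b.
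\]
As row vectors, $\psi^1=0$ and $\psi^k=\varphi^{k-1}A^k$ for $k\ge2$. By Proposition \ref{prop:overlap}, the quantity $\mathcal E=\E[\|X'\|^2\mid x]$ equals
\begin{equation}\label{eq:E}
\mathcal E=\sum_{k=1}^n\bigl(|q^k|^2+2\langle\psi^k,q^k\rangle\bigr).
\end{equation}
We will rearrange this sum in two ways.

First, the $k$-th summand equals $|\varphi^k|^2-|\psi^k|^2$, so
\[
\mathcal E=|\varphi^n|^2+\sum_{k=2}^n\bigl(|\varphi^{k-1}|^2-|\psi^k|^2\bigr).
\]
The row and column sums in Lemma \ref{lem:one_step}, together with $\psi^k=\varphi^{k-1}A^k$, give
\[
\sum_{a,b}A^k_{ab}(\varphi^{k-1}_a-\psi^k_b)^2\le|\varphi^{k-1}|^2-2|\psi^k|^2+|\psi^k|^2=|\varphi^{k-1}|^2-|\psi^k|^2.
\]
Keeping only the terms with $b=a$, we obtain
\begin{equation}\label{eq:dissipation}
\mathcal E\ge\sum_{k=2}^n\sum_{a<k}\frac{(\psi^k_a-\varphi^{k-1}_a)^2}{R^k_a}.
\end{equation}

Second, the $k$-th summand of \eqref{eq:E} also equals $2\langle\varphi^k,q^k\rangle-|q^k|^2$. Summation by parts in $k$ yields
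\[
\sum_k\langle\varphi^k,q^k\rangle=\sum_k\sum_{a<k}c^k_a(\varphi^k_a-\varphi^{k-1}_a)=\sum_k\sum_{a<k}c^k_a(\psi^k_a-\varphi^{k-1}_a)+\sum_{k,a}c^k_aq^k_a.
\]
We have $2c^k_aq^k_a-(q^k_a)^2=(c^k_a)^2-(c^{k+1}_a)^2$. For each $a$, the sum of this expression over $a\le k\le n$ vanishes, because $c^a_a=c^{n+1}_a=0$. Hence
\[
\mathcal E=2\sum_k\sum_{a<k}c^k_a(\psi^k_a-\varphi^{k-1}_a)\le2\Bigl(\sum_k\sum_{a<k}(c^k_a)^2R^k_a\Bigr)^{1/2}\mathcal E^{1/2},
\]
where we used \eqref{eq:dissipation} and the Cauchy--Schwarz inequality. This gives
\[
\mathcal E\le4\sum_{(k,a):R^k_a\le n}(c^k_a)^2R^k_a.
\]
The proposition follows from this bound, \eqref{eq:bad}, and $\|X\|^2\le2\|X'\|^2+2\|X''\|^2$.
\end{proof}

\subsection{Estimating the Resistances}\label{sec:resistances}
For $a<k$ define
\begin{equation}\label{eq:tau}
G^k_a=x^k_a-x^k_{a+1},\qquad\tau^k_a=\sum_{b=1}^a\frac{G^k_a}{x^k_b-x^k_{a+1}}.
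\end{equation}
Both depend only on level $k$. Each term of the sum is at most $1$ and the last term equals $1$, so $1\le\tau^k_a\le a$.

\begin{lemma}\label{lem:resistance}
For each $0<s<1$ there is a constant $C_s$ such that, for all $a<k$,
\[
\E\bigl[(R^k_a)^s\mid x^k\bigr]\le C_s(\tau^k_a)^{2s}.
\]
\end{lemma}

\begin{proof}
Condition on $x^k$ and drop the superscript $k$. The zeros of \eqref{eq:secular} and the ratio \eqref{eq:A} are unchanged when all weights are multiplied by the same constant. We may thus replace $p_1,\ldots,p_k$ by independent standard exponential variables $w_1,\ldots,w_k$.

Let $z=x^{k-1}_a$, and let $g=x_a-z$ and $g'=z-x_{a+1}$ be its distances to its two neighbors on level $k$. By \eqref{eq:secular},
\[
B:=\sum_{b\le a}\frac{w_b}{x_b-z}=\sum_{b>a}\frac{w_b}{z-x_b}.
\]
The second expression shows that $1/g'\le B/w_{a+1}$. Therefore
\[
R_a=\frac{g^2}{w_a}\sum_b\frac{w_b}{(x_b-z)^2}\le\frac{g^2}{w_a}\Bigl(\frac Bg+\frac B{g'}\Bigr)\le\frac{gB}{w_a}+\frac{(gB)^2}{w_aw_{a+1}}.
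\]
For $b<a$, the ratio $g/(x_b-z)=g/(x_b-x_a+g)$ is increasing in $g$, and $g\le G_a$. The first expression for $B$ then gives
\[
gB\le w_a+Z,\qquad Z=\sum_{b<a}\frac{G_a}{x_b-x_{a+1}}\,w_b.
\]
Combining the last two displays,
\[
R_a\le1+\frac Z{w_a}+\frac{2w_a}{w_{a+1}}+\frac{2Z^2}{w_aw_{a+1}}.
\]
The variables $Z,w_a,w_{a+1}$ are independent, with $\E Z\le\tau_a$, $\E Z^2\le2\tau_a^2$, and $\E w_a^{-s}=\Gamma(1-s)$. The lemma follows from the subadditivity of $r\mapsto r^s$, Jensen's inequality, and $\tau_a\ge1$.
\end{proof}

The next estimate is deterministic. It is the reason that no regularity of the top row is needed.

\begin{lemma}\label{lem:tau}
If $x^k_1-x^k_k\le L$ and $0<\theta\le L$, then
\[
\sum_{a<k:\,G^k_a\ge\theta}\tau^k_a\le k\bigl(1+\log(L/\theta)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $b$ and put $D_a=x^k_b-x^k_{a+1}$ for $a\ge b-1$, so that $D_a-D_{a-1}=G^k_a$. After exchanging the sums over $a$ and $b$, it suffices to show that
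\[
\sum_{a\ge b:\,G^k_a\ge\theta}\frac{G^k_a}{D_a}\le1+\log(L/\theta).
\]
If this sum is not empty, let $a_0$ be its first index. That term is at most $1$, and $D_{a_0}\ge\theta$. Each later term is at most $\log(D_a/D_{a-1})$. The sum of these logarithms over all $a>a_0$ is $\log(D_{k-1}/D_{a_0})\le\log(L/\theta)$.
\end{proof}

\section{Concentration}\label{sec:concentration}

We now insert Proposition \ref{prop:energy} into the Poincar\'e inequality. Lemma \ref{lem:resistance} is used with $s=1/2$ for arbitrary boundary data, and with $s$ close to $1$ for the GUE.

\subsection{Functionals of the Corners Process}
We use the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\var f(U)\le\frac1n\,\E\|\nabla f(U)\|^2,
\end{equation}
valid for Lipschitz functions on $U(n)$ with the Hilbert--Schmidt metric. It holds because the eigenvalues of the Laplacian are the numbers $\sum_am_a^2+\sum_{a<b}(m_a-m_b)$ for integers $m_1\ge\cdots\ge m_n$, and the smallest nonzero one is $n$.

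\begin{proof}[Proof of Theorem \ref{thm:corners}]
By mollifying $F$, we may assume that it is smooth with all first partial derivatives bounded by $1$.

We first remove the very small increments. Let $\theta=L/n^2$. Choose a smooth function $\chi$ that vanishes on $(-\infty,\theta]$ and satisfies $0\le\chi'\le1$ and $|\chi(r)-r|\le2\theta$ for $r\ge0$. Let $\tilde F$ be obtained from $F$ by replacing $d^k_a$ with $\chi(d^k_a)$ for all $a<k$. On interlacing arrays we have $|F-\tilde F|\le n^2\theta=L$, so
\begin{equation}\label{eq:truncation}
\var F\le2\var\tilde F+2L^2.
\end{equation}
The derivatives $c^k_a=\partial\tilde F/\partial d^k_a$ satisfy $|c^k_a|\le1$. For $a<k$ they vanish unless $d^k_a\ge\theta$, and in that case $G^k_a\ge\theta$ by interlacing.

The function $f(U)=\tilde F(d(x))$ is Lipschitz by Weyl's inequality. It is differentiable wherever all corners have simple spectrum, which is almost everywhere. For a skew-Hermitian matrix $Y$, the derivative of $f(e^{tY}U)$ at $t=0$ is
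\[
\tr(X[Y,M])=\tr(Y[M,X]),
\]
with $X$ as in \eqref{eq:X}. In an eigenbasis of $M$, the entries of $[M,X]$ are $(\lambda_a-\lambda_b)X_{ab}$. Hence $\|\nabla f\|\le L\|X\|$.

We now combine \eqref{eq:poincare} with Proposition \ref{prop:energy}. The $n$ pairs with $a=k$ contribute at most $n$ each. For the others we use $\min(R,n)\le\sqrt{nR}$. This gives
\[
\var\tilde F\le\frac{8L^2}n\Biggl(n^2+\sqrt n\sum_{k=2}^n\E\sum_{a<k:\,G^k_a\ge\theta}(R^k_a)^{1/2}\Biggr).
\]
The condition $G^k_a\ge\theta$ depends only on $x^k$, and $x^k_1-x^k_k\le L$ by interlacing. By Lemma \ref{lem:resistance} with $s=1/2$ and Lemma \ref{lem:tau}, the expectation on level $k$ is at most $Ck(1+2\log n)$. Thus $\var\tilde F\le CL^2n^{3/2}\log n$, and \eqref{eq:truncation} completes the proof.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Represent $h$ by \eqref{eq:representation}. Since $x$ and $y$ are independent, the Efron--Stein inequality gives
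\begin{equation}\label{eq:ES}
\var h(v)\le\E\var\bigl(h(v)\mid y\bigr)+\E\var\bigl(h(v)\mid x\bigr).
\end{equation}
A maximum of linear forms with coefficients in $\{0,1\}$ is $1$-Lipschitz for the $\ell^1$ norm. Theorem \ref{thm:corners}, applied to the top rows $\lambda-\lambda_n$ and $\mu-\mu_n$, therefore bounds both terms. This proves \eqref{eq:main}.

The density \eqref{eq:density} is a product of nonnegative affine functions on a convex polytope, so it is log-concave. By Pr\'ekopa's theorem, each free coordinate $h(v)$ has a log-concave law. A real log-concave variable deviates from its mean by more than $t>1$ standard deviations with probability at most $e^{1-t}$ \cite[Lemma 5.7]{LV}. A union bound over the fewer than $n^2$ free coordinates gives \eqref{eq:tail}, after enlarging $C$.
\end{proof}

\begin{remark}
The remaining entries of an augmented hive are, up to deterministic shifts, partial sums of the levels of a uniform Gelfand--Tsetlin pattern with top row $\nu$. They are distributed as sums of the largest eigenvalues of corners of $U_1\diag(\lambda)U_1^*+U_2\diag(\mu)U_2^*$, with $U_1,U_2$ independent and Haar. Such a sum has gradient of norm at most $L\sqrt n$ in each $U_r$, so its variance is at most $2L^2$ by \eqref{eq:poincare}. Thus \eqref{eq:main} holds on the whole augmented hive.
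\end{remark}

\subsection{GUE Boundary Conditions}
For the GUE we can control the second moment of $\tau^k_a$, which is what improves the exponent. We use the rigidity theorem of Erd\H{o}s, Yau, and Yin \cite[Theorem 2.2]{EYY} in the following form. Let $x_1>\cdots>x_k$ be the eigenvalues of a $k\times k$ GUE matrix, normalized so that the limiting law $\rho$ is the semicircle law on $[-2,2]$. Let $\gamma_1>\cdots>\gamma_k$ be the corresponding quantiles of $\rho$, and put $\hat a=\min(a,k+1-a)$. For every $\delta>0$, with probability at least $1-C_\delta k^{-3}$,
\begin{equation}\label{eq:rigidity}
|x_a-\gamma_a|\le k^{\delta-2/3}\hat a^{-1/3},\qquad\bigl|\#\{b:x_b\in I\}-k\rho(I)\bigr|\le2k^\delta
\end{equation}
for all indices $a$ and all intervals $I$.

\begin{lemma}\label{lem:gue}
For the corners process of a GUE matrix and every $\delta>0$,
\[
\E\sum_{a<k}(\tau^k_a)^2\le C_\delta k^{1+4\delta}.
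\]
\end{lemma}

\begin{proof}
The corner $M_k$ is a GUE matrix of size $k$, and $\tau^k_a$ is scale invariant. We may therefore use the normalization above.

Work on the event \eqref{eq:rigidity}. We have $\gamma_a-\gamma_{a+1}\le Ck^{-2/3}\hat a^{-1/3}$, so $G^k_a\le Ck^{\delta-2/3}\hat a^{-1/3}$. The interval $[x_{a+1},x_b]$ contains $a+2-b$ eigenvalues, and $\rho$ has density at most $1/\pi$. Hence
\[
x_b-x_{a+1}\ge\frac{a+1-b}k\qquad\text{whenever }a+1-b\ge4k^\delta.
\]
Bounding each of the other terms of \eqref{eq:tau} by $1$, we get
\[
\tau^k_a\le4k^\delta+G^k_a\,k(1+\log k)\le C_\delta k^{2\delta}(k/\hat a)^{1/3}.
\]
Since $\sum_a(k/\hat a)^{2/3}\le Ck$, the sum of squares is at most $C_\delta k^{1+4\delta}$ on this event. On the complement it is at most $k^3$, which contributes at most $C_\delta$ to the expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gue}]
Let $x,y$ be the corners processes of the two GUE matrices. Applying Proposition \ref{prop:representation} conditionally on their top rows, we may define $h$ by \eqref{eq:representation}. The inequality \eqref{eq:ES} still holds, and its two terms are estimated in the same way. So we fix $y$ and regard $h(i,j)$ as a function of the first matrix $M$.

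After mollifying $H_{ij}$, the gradient of this function is
\[
X+\Bigl(i-\sum_{k=1}^nc^k_k\Bigr)P^n_n,
\]
where $X$ is given by \eqref{eq:X} with $0\le c^k_a\le1$. The second term comes from the dependence of \eqref{eq:representation} on $\lambda_n=x^n_n$, and its norm is at most $n$. The Gaussian Poincar\'e inequality and Proposition \ref{prop:energy} give
\[
\var\bigl(h(i,j)\mid y\bigr)\le\sigma_1^2n\bigl(2n^2+2\E\|X\|^2\bigr)\le C\sigma_1^2n\Biggl(n^2+\sum_{k=2}^n\sum_{a<k}\E\min(R^k_a,n)\Biggr).
\]
For $0<\delta<1$ we have $\min(R,n)\le n^\delta R^{1-\delta}$. Lemma \ref{lem:resistance} with $s=1-\delta$, together with $\tau^k_a\ge1$, then yields
\[
\E\min(R^k_a,n)\le C_\delta n^\delta\,\E(\tau^k_a)^2.
\]
By Lemma \ref{lem:gue}, the double sum is at most $C_\delta n^{2+5\delta}$. Choosing $\delta\le\varepsilon/5$ finishes the proof.
\end{proof}

\end{document}
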